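\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\et}{\mathrm{et}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{step}{Step}

\title[Injectivity theorem for globally $F$-split varieties]{Koll\'ar's injectivity theorem for globally $F$-split varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

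\begin{document}

\begin{abstract}
We extend the injectivity theorem of Gongyo and Takagi from globally $F$-regular to globally $F$-split varieties, up to an exceptional set whose dimension we bound. In particular, Koll\'ar's injectivity theorem holds for all smooth globally $F$-split threefolds exactly when $p\geq 7$. In every positive characteristic it fails for some smooth globally $F$-split variety.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Koll\'ar \cite[Theorem 2.2]{Ko86}.

\begin{thm}[Koll\'ar's injectivity theorem]
Every smooth projective variety $X$ over an algebraically closed field of characteristic zero has the following property.

\smallskip
\noindent\textup{(Inj)} If $\cL$ is a semi-ample line bundle and $0\neq s\in H^0(X,\cL^{\otimes \ell})$ with $\ell\geq1$, then
\[
\times s\colon H^i(X,\omega_X\otimes\cL^{\otimes m})\to H^i(X,\omega_X\otimes\cL^{\otimes(\ell+m)})
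\]
is injective for all $m\geq 1$ and $i\geq 0$.
\end{thm}

Property (Inj) implies Kodaira vanishing, so it cannot hold in general in characteristic $p>0$. Kodaira vanishing does hold on globally $F$-split varieties, by Mehta and Ramanathan \cite{MR}. Within this class, Fujino \cite{Fu} established (Inj) for toric varieties. Gongyo and Takagi \cite[Theorem 3.1]{GT} established it for all globally $F$-regular varieties, and raised the following problem.

\begin{ques}[{\cite[Question 1.2]{GT}}]\label{q}
Is \textup{(Inj)} true for every globally $F$-split projective variety?
\end{ques}

Our main result applies to all normal globally $F$-split varieties. Its last assertion involves \emph{weakly rational} singularities (Definition \ref{def}), which include smooth, klt and $F$-rational ones.

\begin{thm}[cf.\ Theorem \ref{main}]\label{intro-main}
Let $X$ be an $n$-dimensional normal globally $F$-split projective variety over an $F$-finite field of characteristic $p>0$. Let $\cL$ be a semi-ample line bundle with associated fibration $f\colon X\to Y$. Then there is a finite set $\Sigma$ of non-generic points of $Y$ with the following properties.
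\begin{enumerate}
\item For $0\ne s\in H^0(X,\cL^{\otimes\ell})$, the maps $\times s$ in \textup{(Inj)} are all injective if and only if the zero locus of $s$ contains no fiber $f^{-1}(y)$ with $y\in\Sigma$.
\item $\Sigma$ is empty if $X$ is globally $F$-regular.
\item For every $y\in \Sigma$,
\[
\dim\overline{\{y\}}\leq
\begin{cases}
n-2 & \text{for every } p,\\
n-3 & \text{if } p\geq 3,\\
n-4 & \text{if } p\geq 7 \text{ and $X$ is weakly rational.}
\end{cases}
\]
\end{enumerate}
\end{thm}

Thus (Inj) holds for normal globally $F$-split surfaces when $p\geq3$, and for weakly rational globally $F$-split threefolds when $p\geq7$. Neither the restrictions on $p$ nor the hypothesis on the singularities in (3) can be dropped, and we obtain the following answer to Question \ref{q}.

\begin{thm}\label{answer}
Consider normal globally $F$-split projective varieties of dimension $n\geq2$ over a fixed algebraically closed field of characteristic $p>0$.
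\begin{enumerate}
\item All of them satisfy \textup{(Inj)} if and only if $n=2$ and $p\geq3$.
\item For $n=2$, all the smooth ones satisfy \textup{(Inj)} if and only if $p\geq 3$. For $n=3$, all the smooth ones satisfy \textup{(Inj)} if and only if $p\geq7$.
\item If $n\geq\max\{3,p-2\}$, then some smooth one violates \textup{(Inj)}.
\end{enumerate}
\end{thm}

For smooth varieties, the range $4\leq n\leq p-3$ remains open. There we prove only Theorem \ref{intro-main}.

As in \cite{GT}, we work in a relative setting and study the sheaves $\bR^if_*(\omega_X\otimes\cL^{\otimes m})$. The set $\Sigma$ consists of their non-generic associated points. Parts (1) and (2) of Theorem \ref{intro-main} adapt the splitting arguments of \cite{GT}, and the main work is in (3). We first reduce to closed points over an algebraically closed field. For threefolds, the minimal model program then reduces the problem to fibrations with $K_X\sim_\Q0$. For these, torsion would produce an \'etale $\Z/p$-cover of the total space that is ramified on the base, and we rule out such covers.

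The closest earlier result on $F$-split threefolds is the Grauert--Riemenschneider vanishing theorem of Kawakami \cite[Theorem A]{Ka} for $F$-pure threefolds with $p>5$. It corresponds to the case where $f$ is birational, and we borrow from it the idea of lifting the splitting to a dlt modification. Our counterexamples are modeled on the classical elliptic surfaces $(E\times\PP^1)/(\Z/p)$ with a wild fiber (see \cite{KU} and \cite{En}).

\begin{notation}
Varieties are integral, separated and of finite type over a field. For a normal scheme $X$ essentially of finite type over a field, $\omega_X=\cO_X(K_X)$ is the lowest cohomology sheaf of the dualizing complex. A resolution is a projective birational morphism from a regular scheme. Resolutions of quasi-projective threefolds over perfect fields exist by \cite{CP}. For singularities of pairs we follow \cite{Ko13}.
\end{notation}

\section{Preliminaries and lemmas}

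We fix terminology, state the results on threefolds that we use, and prove four lemmas.

\begin{defi}\label{def}
Let $X$ be a normal integral scheme essentially of finite type over an $F$-finite field of characteristic $p>0$.
\begin{enumerate}
\item[(i)] A \emph{splitting} of $X$ is an $\cO_X$-linear map $\varphi\colon F_*\cO_X\to\cO_X$ with $\varphi(1)=1$. If one exists, $X$ is \emph{globally $F$-split} \cite{MR}. If, for each effective divisor $D$, the map $\cO_X\to F^e_*\cO_X(D)$ splits for some $e\geq1$, then $X$ is \emph{globally $F$-regular} \cite{Sm00}.
\item[(ii)] Given $\pi\colon X\to S$, either property holds \emph{over $S$} if it holds for the preimages of the members of an affine open cover of $S$.
\item[(iii)] We call $X$ \emph{weakly rational} if $\mu_*\omega_W=\omega_X$ for every projective birational morphism $\mu\colon W\to X$ with $W$ normal.
\end{enumerate}
\end{defi}

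\begin{rem}\label{basic}
(1) No Cohen--Macaulay condition is imposed in (iii). If $(X,B)$ is klt for some $B\geq0$, then $X$ is weakly rational by the definition of discrepancies. So is an $F$-rational variety \cite{Sm97}.

(2) A splitting of $X$ induces one on $Y$ when $f\colon X\to Y$ satisfies $f_*\cO_X=\cO_Y$. Splittings lift along \'etale morphisms and their limits, and on a normal scheme they extend across closed subsets of codimension at least two. Hence global $F$-splitting is preserved by the steps of a minimal model program and by finite normal covers that are \'etale in codimension one.

(3) Let $X$ be a normal variety over a perfect field, $\eta$ a non-zero rational top form, and $C$ the Cartier operator. The $p^{-1}$-linear endomorphisms of the function field are the maps $a\mapsto C(\theta a\eta)/\eta$, with $\theta$ a rational function. Such a map preserves $\cO_X$ if and only if $\theta\,\eta^{\otimes(1-p)}$ is a regular section of $\cO_X((1-p)K_X)$; see \cite[Section 1.3]{BrK}.
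\end{rem}

\begin{thm}\label{mmp}
Let $X$ be a normal threefold over an algebraically closed field of characteristic $p\geq7$, and $X\to Y$ a surjective projective morphism to a quasi-projective variety.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.6]{Bi}, \cite[Section 3]{HNT})} If $(X,\Delta)$ is log canonical, there is a projective birational morphism $\rho\colon X_1\to X$ such that $X_1$ is $\Q$-factorial klt and $\rho^*(K_X+\Delta)=K_{X_1}+\Delta_1$ with $\Delta_1\geq0$.
\item \textup{(\cite[Theorem 1.1]{HNT})} If $(X,B)$ is $\Q$-factorial klt, there is a terminating $(K_X+B)$-MMP over $Y$. It ends with a minimal model if $K_X+B$ is pseudo-effective over $Y$, and with a Mori fiber space otherwise.
\item \textup{(\cite[Theorem 1.1]{BBS})} If $X$ is klt, $\dim Y\geq1$ and $K_X$ is nef over $Y$, then $K_X$ is semi-ample over $Y$.
\item \textup{(\cite[Corollary 1.3]{ABL}; see also \cite{HW}, \cite{BK})} If $X$ is klt, then it is Cohen--Macaulay, and $\bR\mu_*\cO_W=\cO_X$ and $\bR\mu_*\omega_W=\omega_X$ for every resolution $\mu\colon W\to X$.
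\end{enumerate}
\end{thm}

By (4), applied to a common resolution, the higher direct images on $Y$ of the canonical sheaf are birational invariants of klt threefolds projective over $Y$.

\begin{lem}\label{summand}
Let $X$ be a normal globally $F$-split variety over an $F$-finite field, and $D$ a Weil divisor on $X$.
\begin{enumerate}
\item For every $e\geq1$, the sheaves $\cO_X(D)$ and $\cO_X(K_X+D)$ are direct summands of $F^e_*\cO_X(p^eD)$ and $F^e_*\cO_X(K_X+p^eD)$, respectively.
\item Let $f\colon X\to Y$ and $g\colon Y\to S$ be projective morphisms of varieties. Suppose that $rD\sim f^*A$ for some $r\geq1$ and some $g$-ample Cartier divisor $A$. Then for all $a>0$ and $b\geq0$,
\[
\bR^ag_*\bR^bf_*\cO_X(D)=\bR^ag_*\bR^bf_*\cO_X(K_X+D)=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
On the regular locus, tensor the split injection $\cO_X\to F^e_*\cO_X$ and its $\omega_X$-dual with $\cO_X(D)$. Extending to $X$ by reflexivity gives (1).

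For (2), let $N$ be $0$ or $K_X$, and write $p^e=ur+v$ with $0\leq v<r$. By (1), $\bR^bf_*\cO_X(N+D)$ is a direct summand of
\[
F^e_*\bigl(\bR^bf_*\cO_X(N+vD)\otimes\cO_Y(uA)\bigr).
\]
Only finitely many $v$ occur, so Serre vanishing applies for $e\gg0$.
\end{proof}

The next lemma allows us to make a residue field perfect. For a related statement about proper varieties over a field, see \cite[Section 2]{GLP}.

\begin{lem}\label{basechange}
Let $K$ be an $F$-finite field with perfect closure $K_\infty$. Let $(R,\m)$ be a local $K$-algebra essentially of finite type whose residue field is finite and separable over $K$. Let $X$ be a normal, integral, globally $F$-split projective $R$-scheme with $H^0(X,\cO_X)=R$. Then $X_\infty=X\otimes_KK_\infty$ is normal, integral and globally $F$-split. If $X$ is weakly rational, so is $X_\infty$.
\end{lem}

\begin{proof}
Let $q=p^e$ and $X_q=X\otimes_KK^{1/q}$. We claim that the natural map
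\[
\iota_q\colon\cO_{X_q}=\cO_X\otimes_KK^{1/q}\to\cO_X^{1/q}
\]
has an $\cO_{X_q}$-linear retraction. Choose an $\cO_X$-linear map $\varphi\colon\cO_X^{1/q}\to\cO_X$ with $\varphi(1)=1$ and a non-zero $K$-linear map $\lambda\colon K^{1/q}\to K$. Let $\{b_j\}$ and $\{b_j^*\}$ be dual $K$-bases of $K^{1/q}$ for the form $(a,b)\mapsto\lambda(ab)$, and put
\[
\Phi(x)=\sum_j\varphi(b_jx)\otimes b_j^* .
\]
We have $\sum ab_j\otimes b_j^*=\sum b_j\otimes ab_j^*$ for $a\in K^{1/q}$, so $\Phi$ is $\cO_{X_q}$-linear. Moreover $(1\otimes\lambda)(\Phi(1))=\varphi(1)=1$, so $\Phi(1)\notin\m\otimes_KK^{1/q}$. By the separability assumption, this is the maximal ideal of the local ring $R\otimes_KK^{1/q}$. Hence $\Phi(1)$ is a unit, and $\Phi(1)^{-1}\Phi$ is the required retraction.

It follows that $X_q$ is integral and normal, and so is the limit $X_\infty$. The base change of $\iota_p$ along $K^{1/p}\to K_\infty$ is the Frobenius map of $X_\infty$, which therefore splits.

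Suppose that $X$ is weakly rational. Let $\rho\colon X^{1/q}\to X_q$ be the finite morphism given by $\iota_q$; its source is abstractly isomorphic to $X$. By the claim, the trace $\rho_*\omega_{X^{1/q}}\to\omega_{X_q}$ is surjective. Let $\mu\colon W\to X_q$ be projective and birational with $W$ normal. The normalization $W'$ of $W$ in the function field of $X^{1/q}$ has a projective birational morphism $\mu'\colon W'\to X^{1/q}$. The surjection
\[
\rho_*\mu'_*\omega_{W'}=\rho_*\omega_{X^{1/q}}\to\omega_{X_q}
\]
factors through $\mu_*\omega_W$, so $X_q$ is weakly rational. Every normal projective birational model of $X_\infty$ descends to some $X_q$, and flat base change finishes the proof.
\end{proof}

\begin{lem}\label{gorenstein}
Let $(R,\m)$ be an $F$-split normal local domain of dimension $d\geq1$, essentially of finite type over an $F$-finite field. Suppose that some $0\neq\gamma\in H^d_\m(R)$ satisfies $F(\gamma)=\gamma$ and $\m\gamma=0$. Then $\omega_R\cong R$, and $R$ is not strongly $F$-regular.
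\end{lem}

\begin{proof}
By local duality, for a finitely generated module $M$ and $0\ne\xi\in H^d_\m(M)$, some homomorphism $M\to\omega_R$ sends $\xi$ to a non-zero element of $H^d_\m(\omega_R)$. Taking $M=R$, we find an effective canonical divisor $D$ such that $\gamma$ has non-zero image in $H^d_\m(R(D))$.

Since $R(D)\to F_*R(pD)$ splits, $\gamma=F(\gamma)$ also has non-zero image in $H^d_\m(R(pD))$. Now take $M=R(pD)$. A homomorphism $R(pD)\to R(D)$ is multiplication by an element $a\in R((1-p)D)\subseteq R$, so we obtain such an $a$ with $a\gamma\neq0$. Then $a$ is a unit, and therefore $D=0$.

Finally, $cF^e(\gamma)=c\gamma=0$ for all $c\in\m$ and all $e$. So the map $R\to F^e_*R$ sending $1$ to $c$ never splits.
\end{proof}

The following lemma is the key to the main theorem.

\begin{lem}\label{key}
Let $f\colon X\to Y$ be a projective morphism of normal varieties over an algebraically closed field $k$, with $f_*\cO_X=\cO_Y$ and $X$ globally $F$-split. Let $y\in Y$ be a closed point, and assume one of the following:
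\begin{enumerate}
\item[(a)] $\dim Y=1$ and $p\geq3$;
\item[(b)] $\dim Y=2$, $p\geq7$, $X$ is a klt threefold and $\dim f^{-1}(y)=1$.
\end{enumerate}
Then $\bR^1f_*\cO_X$ has no non-zero section supported at $y$.
\end{lem}

\begin{proof}
We use the standard fact that a finite-dimensional $k$-vector space with an injective $p$-linear endomorphism $F$ has a basis of $F$-fixed vectors. In particular, $F-1$ is surjective on such a space.

We may assume that $Y$ is affine. Let $(R,\m)$ be the henselization of $\cO_{Y,y}$ and $Q$ its fraction field. Then $X_R$ is normal, integral and globally $F$-split. Suppose that the finite-dimensional space $H^0_\m(H^1(X_R,\cO))$ is non-zero. Frobenius acts injectively on it, so it contains some $\beta\neq0$ with $F(\beta)=\beta$. For $c\in\m$ and $e\gg0$ we have $F^e(c\beta)=c^{p^e}\beta=0$, so $\m\beta=0$.

Since $F-1$ is surjective on $R$, the Artin--Schreier sequence identifies $H^1_\et(X_R,\Z/p)$ with the $F$-fixed part of $H^1(X_R,\cO)$. Thus $\beta$ defines a connected \'etale $\Z/p$-cover $X'\to X_R$. The scheme $X'$ is normal, hence integral.

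\smallskip
(a) The class $\beta$ vanishes in $H^1(X_Q,\cO)$. By the Artin--Schreier sequence on $X_Q$, we have $X'_Q=X_Q\otimes_QQ'$ for a $\Z/p$-torsor $Q'$ over $Q$, and $Q'$ is a field because $X'$ is integral. The ring $R'=H^0(X',\cO)$ is the integral closure of $R$ in $Q'$. As $R$ is strictly henselian with residue field $k$, the extension $R\subset R'$ is a totally and wildly ramified extension of discrete valuation rings.

Let $t\in R$ and $u\in R'$ be uniformizers, and write $dt=w\,du$. The element $w$ generates the different, so $v_{R'}(w)\geq2(p-1)$ by Hilbert's formula \cite[Chapter IV, Proposition 4]{Se}.

A splitting of $X_R$ lifts to $X'$. Taking global sections gives a splitting $\varphi'$ of $R'$ that extends a splitting $\varphi$ of $R$. Write $\varphi(a)=C(\theta a\,dt)/dt$ with $\theta\in R$. Since $\varphi(1)=1$, we have $v_R(\theta)\leq p-1$. As $Q'=Q\cdot Q'^{\,p}$, the same formula defines $\varphi'$ on $Q'$, so
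\[
\varphi'(a)=C(\theta w^{1-p}a\,du)/du .
\]
This map preserves $R'$, so $\theta w^{1-p}\in R'$. Therefore
\[
2(p-1)^2\leq(p-1)\,v_{R'}(w)\leq v_{R'}(\theta)\leq p(p-1),
\]
which contradicts $p\geq 3$.

\smallskip
(b) We first show that $y$ is not a rational singularity. Put $U=\Spec R\setminus\{\m\}$. The cover $X'$ remains connected over $X_U$, and $H^0(X_U,\cO)=R$. Hence $\beta$ remains non-zero in $H^1(X_U,\cO)$. Its image in $H^0(U,\bR^1f_*\cO)$ is zero, so by the Leray spectral sequence it is a class
\[
0\neq\gamma\in H^1(U,\cO_U)=H^2_\m(R)
\]
with $F(\gamma)=\gamma$ and $\m\gamma=0$. This local cohomology module is unchanged by henselization. By Lemma \ref{gorenstein}, $\cO_{Y,y}$ is Gorenstein and not strongly $F$-regular. Rational Gorenstein surface singularities are strongly $F$-regular when $p\geq7$ \cite{Ha}, so $y$ is not rational.

Next we construct a tower of covers. Let $\widetilde Y\to Y$ be the minimal resolution and $V=\widetilde Y\times_Y\Spec R$. The space $H^1(V,\cO_V)$ is non-zero and finite-dimensional. It embeds in $H^1(U,\cO_U)=H^2_\m(R)$ by Grauert--Riemenschneider vanishing for surfaces \cite[Theorems 2.3 and 2.4]{Li}, so Frobenius is injective on it. Since $H^2(V,\cO_V)=0$, the Artin--Schreier sequence gives
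\[
H^1_\et(V,\Z/p)\neq0\quad\text{and}\quad H^2_\et(V,\Z/p)=0 .
\]
A non-zero class in the first group thus lifts to $H^1_\et(V,\Z/p^N)$ for every $N$. This gives a connected \'etale $\Z/p^N$-cover of $V$, whose function field $Q_N$ has degree $p^N$ over $Q$.

Choose a resolution $\mu\colon W\to X$ such that $W\to Y$ factors through $\widetilde Y$. By Theorem \ref{mmp} (4) and the Artin--Schreier sequence, $\bR\mu_*\Z/p=\Z/p$ in the \'etale topology. Hence $\bR\mu_*\Z/p^N=\Z/p^N$, and the pullback of our cover to $W_R$ descends to an \'etale $\Z/p^N$-cover $X_N\to X_R$. We have $(X_N)_Q\cong X_Q\otimes_QQ_N$, because these two covers of the normal scheme $X_Q$ agree at its generic point.

Finally, fix an effective ample divisor $H$ on $X_R$ containing no component of the closed fiber. That fiber is one-dimensional, so $H$ is finite over $R$. Also $H_Q\neq\emptyset$. Since $R$ is strictly henselian, every finite \'etale cover of $H$ is trivial. Thus every $Q_N$ embeds over $Q$ in the residue field of a fixed point of $H_Q$. This is impossible for large $N$.
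\end{proof}

\section{Main Theorem}

We now prove the relative form of Theorem \ref{intro-main}; taking $S=\Spec k$ gives the statement in the introduction.

Let $\pi\colon X\to S$ be a surjective projective morphism of varieties over an $F$-finite field $k$ of characteristic $p>0$, with $X$ normal. Let $\cL$ be a $\pi$-semi-ample line bundle. Then $\pi$ factors as
\[
X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }S,
\]
where $f$ and $g$ are projective, $f_*\cO_X=\cO_Y$, and $\cL^{\otimes r}\cong f^*\cO_Y(A)$ for some $r\geq1$ and some $g$-ample Cartier divisor $A$. Put
\[
\cF^i_m=\bR^if_*(\omega_X\otimes\cL^{\otimes m}).
\]
Let $\Sigma$ be the set of non-generic points of $Y$ that are associated to some $\cF^i_m$. It is finite, because $\cF^i_{m+r}\cong\cF^i_m\otimes\cO_Y(A)$. For $y\in Y$, put
\[
\nu(y)=\dim X-\dim\overline{\{y\}} .
\]

\begin{thm}\label{main}
In this setting, suppose that $X$ is globally $F$-split over $S$.
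\begin{enumerate}
\item[(i)] $\bR^ag_*\cF^i_m=0$ for all $a\geq1$, $i\geq0$ and $m\geq1$.
\item[(ii)] Let $0\neq s\in H^0(X,\cL^{\otimes\ell})$ with $\ell\geq1$. The maps
\[
\times s\colon\bR^i\pi_*(\omega_X\otimes\cL^{\otimes m})\to\bR^i\pi_*(\omega_X\otimes\cL^{\otimes(\ell+m)})
\]
are injective for all $i\geq0$ and $m\geq1$ if and only if the zero locus of $s$ contains no fiber $f^{-1}(y)$ with $y\in\Sigma$.
\item[(iii)] Let $y\in\Sigma$, with local ring $(R,\m)$. Every $\cO_{X_R}$-linear map $F^e_*\cO_{X_R}\to\cO_{X_R}$ sends $\m$ into $\m$. In particular, $\Sigma=\emptyset$ if $X$ is globally $F$-regular over $Y$.
\item[(iv)] Let $y\in\Sigma$. Then $\nu(y)\geq2$. If $p\geq3$, then $\nu(y)\geq3$. If $p\geq7$ and $X$ is weakly rational, then $\nu(y)\geq4$.
\end{enumerate}
If $\Sigma=\emptyset$ and $m\geq1$, then $\bR^i\pi_*(\omega_X\otimes\cL^{\otimes m})$ is torsion-free for all $i$ and is zero for $i>\dim X-\dim Y$.
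\end{thm}

\begin{proof}
The assertions are local on $S$, so we take $S$ affine and $X$ globally $F$-split. The proof has six steps. We repeatedly use that direct images under surjective morphisms of varieties preserve torsion-freeness. In particular, when proving torsion-freeness we may pass to the Stein factorization.

\begin{step}
We prove (i), (ii) and the last assertion.
\end{step}

Assertion (i) is a case of Lemma \ref{summand} (2). By the Leray spectral sequence, it gives
\[
\bR^i\pi_*(\omega_X\otimes\cL^{\otimes m})\cong g_*\cF^i_m\qquad(m\geq1).
\]
If $\Sigma=\emptyset$, each $\cF^i_m$ is torsion-free. It is generically zero for $i>\dim X-\dim Y$, so the last assertion follows.

Write $s^r=f^*t$ with $t\in H^0(Y,\cO_Y(\ell A))$. The zero locus of $s$ contains $f^{-1}(y)$ exactly when $t(y)=0$. If $t$ vanishes at no point of $\Sigma$, then $\times t$ is injective on every $\cF^i_m$. Hence $\times s^r$ is injective on $g_*\cF^i_m$, and so is $\times s$.

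Conversely, suppose that $t$ vanishes at an associated point of $\cF^i_m$. The kernel $\mathcal K$ of $\times t$ on $\cF^i_m$ is then non-zero, so $g_*(\mathcal K\otimes\cO_Y(aA))\neq0$ for $a\gg0$. Thus $\times s^r$ is not injective on $g_*\cF^i_{m+ar}$, and one of its $r$ factors $\times s$ is not injective.

\begin{step}
We prove (iii).
\end{step}

On $X_R$ we have $\cL^{\otimes r}\cong\cO$. Consider the non-zero module of finite length
\[
T=\bigoplus_{i}\bigoplus_{m=0}^{r-1}H^0_\m\bigl(H^i(X_R,\omega_X\otimes\cL^{\otimes m})\bigr).
\]
Its annihilator $I$ is $\m$-primary. Let $\psi\colon F^e_*\cO_{X_R}\to\cO_{X_R}$ be linear and let $c\in I$. Multiplication by $\psi(c)\in R$ is the composite
\[
\cO_{X_R}\to F^e_*\cO_{X_R}\xrightarrow{F^e_*c}F^e_*\cO_{X_R}\xrightarrow{\ \psi\ }\cO_{X_R}.
\]
Apply $\mathcal Hom(-,\omega_X\otimes\cL^{\otimes m})$. We see that multiplication by $\psi(c)$ on $\omega_X\otimes\cL^{\otimes m}$ factors through the endomorphism $F^e_*c$ of $F^e_*(\omega_X\otimes\cL^{\otimes mp^e})$. This endomorphism induces zero on $H^0_\m(H^i(X_R,-))$, so $\psi(I)\subseteq I$.

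Taking for $\psi$ a splitting, we see that $c^p\in I$ implies $c\in I$. So $I$ is radical, that is, $I=\m$. If $X$ were globally $F$-regular over $Y$, any non-zero $c\in\m$ would be sent to $1$ by some $\psi$. Hence $\Sigma=\emptyset$ in that case.

\begin{step}
Let $y\in\Sigma$ and $\nu=\nu(y)$. We construct, over an algebraically closed field of characteristic $p$, a surjective projective morphism of varieties $f'\colon X'\to Y'$ with the following properties. The variety $X'$ is normal, globally $F$-split and of dimension $\nu$, and some $\bR^if'_*\omega_{X'}$ has non-zero torsion. If $\nu=3$ and $X$ is weakly rational, then $X'$ also has a resolution $\mu\colon W\to X'$ with $\mu_*\omega_W=\omega_{X'}$.
\end{step}

Shrink $Y$ around $y$ so that it is affine and $\cL$ is torsion. By Lemma \ref{summand} (1), a point associated to $\cF^i_m$ is associated to $\cF^i_{mp^e}$ for all $e$. Replacing $\cL$ by a power, we may therefore assume that its order is prime to $p$ and that $y$ is associated to $\cF^i_1$.

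We may also assume that $k$ is finitely generated over $\mathbb F_p$. Indeed, $f$, $\cL$ and $\overline{\{y\}}$ descend to a finitely generated subfield $k_0$, say $X=X_0\otimes_{k_0}k$. Normality, dimensions and the condition on associated points descend by faithful flatness. A splitting of $X$ gives one of $X_0$ after composition with a $k_0$-linear retraction $k\to k_0$. For weak rationality, let $\mu_0\colon W_0\to X_0$ be a normal projective birational model. The trace map from the normalization of $W_0\otimes k$ onto $\omega_X$ factors through $(\mu_{0*}\omega_{W_0})\otimes k$, so $\mu_{0*}\omega_{W_0}=\omega_{X_0}$.

Now $R=\cO_{Y,y}$ is essentially of finite type over $\mathbb F_p$. Lift to $R$ a separating transcendence basis of its residue field over $\mathbb F_p$. The lifts generate a subfield $K\subset R$ over which the residue field is finite and separable. The function field of $X$ has transcendence degree $\nu$ over $K$. The sheaf $\omega_{X_R}$ is the same whether computed over $k$ or over $K$, since a dualizing complex on the local ring $R$ is unique up to shift.

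By Lemma \ref{basechange}, $X_R\otimes_KK_\infty$ is normal, integral and globally $F$-split. If $\nu=3$ and $X$ is weakly rational, it is also weakly rational, and we choose a resolution of it. Extend scalars further to $\overline K$, which is separable over $K_\infty$, and then take the \'etale cyclic cover defined by $\cL$. These two operations preserve normality, global $F$-splitting, the regularity of the resolution, and the equality $\mu_*\omega_W=\omega$.

The pullback of $\omega_X\otimes\cL$ to $X_R\otimes_K\overline K$ is a direct summand of the direct image of the canonical sheaf of the cover. Localize $R\otimes_K\overline K$ at a suitable maximal ideal and take a suitable connected component of the cover. By flat base change, $H^i$ of its canonical sheaf has a non-zero element killed by that maximal ideal. The base is now the local ring of a closed point on a positive-dimensional $\overline K$-variety. Spreading out to a neighborhood of this point gives $f'$.

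\begin{step}
Let the ground field be algebraically closed, and let $f\colon X\to Y$ now be any surjective projective morphism of varieties with $X$ normal and globally $F$-split. We show that all $\bR^if_*\omega_X$ are torsion-free if $\dim X\leq1$, or if $\dim X=2$ and $p\geq3$. By Step 3, this proves the first two assertions of (iv).
\end{step}

We may assume that $f_*\cO_X=\cO_Y$. The claim is clear if $Y$ is a point, if $\dim X\le1$, or if $i=0$. So let $\dim X=2$ and $i=1$.

Suppose that $f$ is birational, and take a resolution $\mu\colon W\to X$. The cokernel of $\mu_*\omega_W\subseteq\omega_X$ has finite length, so $\bR^1f_*\omega_X$ is a quotient of $\bR^1f_*(\mu_*\omega_W)$. The latter embeds in $\bR^1(f\mu)_*\omega_W$, which is zero by \cite[Theorem 2.3]{Li}.

Suppose that $Y$ is a curve. For any $n$-dimensional Cohen--Macaulay variety $X$, projective over a smooth curve $Y$ with $f_*\cO_X=\cO_Y$, Grothendieck duality gives an exact sequence
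\begin{equation}\tag{$\star$}
0\to\mathcal Ext^1_{\cO_Y}(\bR^1f_*\cO_X,\omega_Y)\to\bR^{n-1}f_*\omega_X\to\omega_Y\to0 .
\end{equation}
In our case the first term vanishes by Lemma \ref{key} (a).

\begin{step}
Let the ground field be algebraically closed with $p\geq7$. Let $X$ be a globally $F$-split $\Q$-factorial klt threefold with $K_X\sim_\Q0$, and let $f\colon X\to Y$ be a projective morphism to an affine variety with $f_*\cO_X=\cO_Y$. We show that all $\bR^if_*\omega_X$ are torsion-free.
\end{step}

We may assume that $\dim Y\geq1$. If $\dim Y=3$, then $K_Y\sim_\Q0$ and $K_X=f^*K_Y$. So $Y$ is klt, and $\bR f_*\omega_X=\omega_Y$ by Theorem \ref{mmp} (4).

If $\dim Y=2$, we first arrange that all fibers are curves. Let $E$ be the sum of the prime divisors on $X$ that map to points. Run a $(K_X+\epsilon E)$-MMP over $Y$ for a small rational $\epsilon>0$. Since $K_X+\epsilon E\sim_\Q\epsilon E$, it ends with a minimal model. It preserves our hypotheses and the sheaves $\bR^if_*\omega_X$, so we may assume that $E$ is nef over $Y$. If $E\neq0$, restrict it to the normalization of a general hyperplane section of $X$. This surface is generically finite over $Y$, and the restriction is a non-zero effective divisor that is contracted to points and nef over $Y$. This contradicts the negative definiteness of exceptional curves. Hence $E=0$, and $\bR^if_*\omega_X=0$ for $i\geq2$.

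If $\dim Y=1$, then $\bR^if_*\omega_X=0$ for $i\geq3$, and $\bR^2f_*\omega_X$ is torsion-free by $(\star)$ and Lemma \ref{key} (a).

In both cases only $\bR^1f_*\omega_X$ remains. Apply the second assertion of (iv), which is already proved, with $S=Y$ and $\cL=\cO_X$. It shows that the torsion of this sheaf is supported at closed points.

Choose $e\geq1$ such that the order of $D=p^eK_X$ in the class group is prime to $p$, and let $\rho\colon X'\to X$ be the associated cyclic cover. It is \'etale in codimension one and Galois of degree prime to $p$. Thus $X'$ is a globally $F$-split variety, and it is klt by \cite[Corollary 2.43]{Ko13}. The sheaf $\cO_X(D)$ is a direct summand of $\rho_*\cO_{X'}$. By Lemma \ref{summand} (1), $\omega_X$ is a direct summand of $F^e_*\cO_X(D)$. Consequently $\bR^1f_*\omega_X$ is a direct summand of
\[
F^e_*\bR^1(f\rho)_*\cO_{X'} .
\]
Lemma \ref{key} applies to the Stein factorization of $f\rho$. It shows that this sheaf has no non-zero section supported at a closed point, as required.

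\begin{step}
Let the ground field be algebraically closed with $p\geq7$. Let $X$ be a normal globally $F$-split threefold, $f\colon X\to Y$ a surjective projective morphism of varieties, and $\mu\colon W\to X$ a resolution. We show that all $\bR^i(f\mu)_*\omega_W$ are torsion-free, and finish the proof of (iv).
\end{step}

We may assume that $Y$ is affine of positive dimension. A splitting $\varphi$ corresponds to a section of $\cO_X((1-p)K_X)$; write its divisor as $(p-1)\Delta$. The pair $(X,\Delta)$ is sharply $F$-pure, hence log canonical (\cite{HaW}, \cite[Theorem 4.4]{SS}). Take $X_1\to X$ as in Theorem \ref{mmp} (1). On $X_1$ the same rational section has divisor $(p-1)\Delta_1\geq0$, so $\varphi$ is a splitting of $X_1$.

Run a $K_{X_1}$-MMP over $Y$, and let $f_2\colon X_2\to Y$ be the result. Then $X_2$ is $\Q$-factorial, klt and globally $F$-split, and
\[
\bR^i(f\mu)_*\omega_W\cong\bR^if_{2*}\omega_{X_2}.
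\]

Suppose first that there is a Mori fiber space $h\colon X_2\to Z$ over $Y$, with structure morphism $h'\colon Z\to Y$. Since $-K_{X_2}$ is $h$-ample, Lemma \ref{summand} (2), applied to the identity of $X_2$ followed by $h$ and to $D=-K_{X_2}$, gives $\bR h_*\cO_{X_2}=\cO_Z$. Both $X_2$ and $Z$ are Cohen--Macaulay, so duality gives $\bR h_*\omega_{X_2}\cong\omega_Z[\dim Z-3]$. Therefore
\[
\bR^if_{2*}\omega_{X_2}\cong\bR^{i+\dim Z-3}h'_*\omega_Z .
\]
As $Z$ is normal and globally $F$-split of dimension at most two, this sheaf is torsion-free by Step 4.

Otherwise $K_{X_2}$ is nef over $Y$. By Theorem \ref{mmp} (3), $f_2$ factors as $X_2\xrightarrow{h}Z\xrightarrow{h'}Y$, where $h_*\cO_{X_2}=\cO_Z$ and a positive multiple of $K_{X_2}$ is linearly equivalent to the pullback of an $h'$-ample Cartier divisor. The first vanishing in Lemma \ref{summand} (2), with $D=K_{X_2}$, gives
\[
\bR^if_{2*}\omega_{X_2}\cong h'_*\bR^ih_*\omega_{X_2}.
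\]
This is torsion-free by Step 5, applied over small affine open subsets of $Z$.

In the special case $f=\mathrm{id}_X$ we obtain $\bR^i\mu_*\omega_W=0$ for $i>0$, which is Kawakami's theorem \cite{Ka}. So if $\mu_*\omega_W=\omega_X$, then $\bR^if_*\omega_X\cong\bR^i(f\mu)_*\omega_W$ is torsion-free for all $i$. Together with Step 3, this proves the last assertion of (iv).
\end{proof}

On a resolution, no hypothesis on the singularities is needed.

\begin{cor}
Let $X$ be a normal globally $F$-split projective threefold over an algebraically closed field of characteristic $p\geq7$, and $\mu\colon W\to X$ a resolution. Let $\cL$ be a semi-ample line bundle on $X$ and $0\neq s\in H^0(X,\cL^{\otimes\ell})$ with $\ell\geq1$. Then
\[
\times s\colon H^i(W,\omega_W\otimes\mu^*\cL^{\otimes m})\to H^i(W,\omega_W\otimes\mu^*\cL^{\otimes(\ell+m)})
\]
is injective for all $m\geq1$ and $i\geq0$.
\end{cor}

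\begin{proof}
Let $\rho\colon X_1\to X$ be the globally $F$-split klt model of Step 6. Then $\bR\mu_*\omega_W\cong\bR\rho_*\omega_{X_1}$ by Theorem \ref{mmp} (4). Now apply Theorem \ref{main} to $X_1$ and $\rho^*\cL$.
\end{proof}

\begin{rem}
(1) Theorem \ref{main} recovers \cite[Theorem 3.1]{GT}. If $X$ is globally $F$-regular over $S$, then $\Sigma=\emptyset$, which gives injectivity and torsion-freeness. The vanishing for $i\neq\dim X-\dim Y$ can then be checked at the generic point of $Y$. There it follows from Serre duality and the vanishing theorem for nef line bundles \cite[Corollary 4.3]{Sm00}.

(2) Suppose that $k$ is infinite, $S=\Spec k$ and $\cL^{\otimes\ell}$ is base point free. Since $\Sigma$ is finite, the maps $\times s$ are injective for a general $s\in H^0(X,\cL^{\otimes\ell})$, in every dimension and for every $p$.
\end{rem}

\section{Counterexamples}

Let $k$ be an algebraically closed field of characteristic $p>0$, and put $G=\Z/p$. Fix an ordinary elliptic curve $E$, on which $G$ acts by translation by a point of order $p$.

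\begin{lem}\label{construction}
Let $G$ act faithfully on a normal projective variety $Z$ with a fixed point $z$. Suppose that there is a section $\tau\in H^0(Z,\cO_Z(-K_Z))$ whose divisor is $G$-stable and does not contain $z$, and such that $\tau^{p-1}$ defines a splitting. Put
\[
f\colon X=(E\times Z)/G\to Y=Z/G .
\]
Then $X$ is a normal globally $F$-split projective variety, and $\bR^1f_*\omega_X$ has non-zero torsion. In particular, \textup{(Inj)} fails on $X$ for $i=1$.
\end{lem}

\begin{proof}
The diagonal action is free, so $E\times Z\to X$ is \'etale. Since $G$ has no non-trivial character with values in $k^\times$, the section $\tau$ is $G$-invariant. As $E$ is ordinary, it has a splitting defined by the $(p-1)$-th power of a translation-invariant generator $\tau_E$ of $\omega_E^{-1}$. The product splitting of $E\times Z$ is $G$-invariant, so it restricts to a splitting of $X$.

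Let $y\in Y$ be the image of $z$. The invariant section $\tau_E\boxtimes\tau$ descends to $X$ and trivializes $\omega_X^{-1}$ along $f^{-1}(y)$. Hence $\bR^1f_*\omega_X\cong\bR^1f_*\cO_X$ near $y$.

Let $\beta\in H^1(X,\cO_X)$ be the Artin--Schreier class of the cover $E\times Z\to X$. Over the dense open subset of $Y$ where $Z\to Y$ is a $G$-torsor, this cover is pulled back from $Y$. So the section of $\bR^1f_*\cO_X$ defined by $\beta$ vanishes there. On the curve $(E\times\{z\})/G\subseteq f^{-1}(y)$, however, $\beta$ restricts to the class of the non-trivial cover $E\to E/G$, which is non-zero in $H^1(E/G,\cO)$. Thus $\beta$ defines a torsion section with non-zero germ at $y$.

Finally, take $\cL=f^*\cO_Y(A)$ with $A$ ample. Let $s$ be the pullback of a non-zero section of some $\cO_Y(\ell A)$ that vanishes on the support of the torsion. By Step 1 of the proof of Theorem \ref{main}, $\times s$ is not injective on $H^1(X,\omega_X\otimes\cL^{\otimes m})$ for some $m\geq1$.
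\end{proof}

\begin{exa}[Smooth, of dimension $p$]\label{ex1}
Let $G$ permute the coordinates of $Z=\PP^{p-1}$ cyclically, and let $z=(1:\dots:1)$. Take for $\tau$ the toric anticanonical section, with divisor $\{x_1\cdots x_p=0\}$. Its $(p-1)$-th power defines the standard toric splitting, so Lemma \ref{construction} applies. For $p=2$, $X$ is the classical surface with a wild fiber mentioned in the introduction.
\end{exa}

\begin{exa}[Smooth, of dimension $p-2$, for $p\geq5$]\label{ex2}
Let $U\subset(\PP^1)^p$ be the set of tuples in which no point occurs more than $p/2$ times. Since $p$ is odd, $U$ is both the stable and the semistable locus for the symmetric linearization. So $Z=U/\mathrm{PGL}_2$ is projective \cite[Chapter 3]{MFK}. Every tuple in $U$ has three distinct entries. Normalizing them to $0,1,\infty$ shows that $Z$ is smooth of dimension $p-3$ and that $U\to Z$ is a principal bundle.

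Let $G$ act by cyclic shifts. The action on $Z$ is faithful: a projective equivalence between a general tuple and its shift would determine $x_5$ from $x_1,\dots,x_4$. Let $z$ be the class of $(1,2,\dots,p)\in(\mathbb A^1)^p$. In characteristic $p$ its shift is its translate by $1$, so $z$ is a fixed point.

Consider the inverse of the Parke--Taylor form,
\[
\prod_{j\in\Z/p}(x_{j+1}-x_j)\ \partial_{x_1}\wedge\dots\wedge\partial_{x_p}.
\]
It is a regular $\mathrm{PGL}_2$-invariant anticanonical section on $(\PP^1)^p$. As $\mathrm{PGL}_2$ has no non-trivial character, it descends to a section $\tau\in H^0(Z,\omega_Z^{-1})$. The divisor of $\tau$ is $G$-stable and does not contain $z$.

On the chart $(x_1,x_{p-1},x_p)=(0,1,\infty)$, use the coordinates $w_j=x_{j+1}-x_j$ for $1\leq j\leq p-3$. After rescaling,
\[
\tau=P\,\partial_{w_1}\wedge\dots\wedge\partial_{w_{p-3}},\qquad
P=w_1\cdots w_{p-3}\Bigl(1-\sum_j w_j\Bigr).
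\]
The only monomial of $P^{p-1}$ whose exponents are all congruent to $p-1$ modulo $p$ is $(w_1\cdots w_{p-3})^{p-1}$, and its coefficient is $1$. By Remark \ref{basic} (3), $\tau^{p-1}$ defines a splitting. So Lemma \ref{construction} applies. For $p=5$, $Z$ is the quintic del Pezzo surface and $X$ is a smooth threefold.
\end{exa}

\begin{exa}[Gorenstein, of dimension three, for every $p$]\label{ex3}
Let $\mathcal M$ be the pullback to $E$ of an ample line bundle on $E/G$. Let $Z$ be the cone obtained from $\PP(\cO_E\oplus\mathcal M)$ by contracting the negative section. The group $G$ acts faithfully on $Z$ and fixes the vertex $z$.

Let $\tau$ be the wedge product of $\tau_E$ with the Euler vector field $x\partial_x$ along the fibers. Its divisor on $Z$ is the section at infinity. On the function field, $\tau^{p-1}$ defines the product of the splittings of $E$ and $\mathbb G_m$, so it is a splitting of $Z$. Lemma \ref{construction} gives a normal Gorenstein threefold that violates (Inj).
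\end{exa}

\begin{proof}[Proof of Theorem \ref{answer}]
In the cases where (Inj) is asserted, $\Sigma$ is empty by Theorem \ref{main} (iv), and (Inj) follows from Theorem \ref{main} (ii).

For the negative statements, replacing $f$ by $f\times\mathrm{id}_{\PP^a}$ preserves smoothness, global $F$-splitting and the presence of torsion in $\bR^1f_*\omega_X$. So a counterexample in one dimension gives counterexamples in all larger dimensions. Example \ref{ex1} gives smooth ones for $p=2$, $n\geq2$, and for $p=3$, $n\geq3$. Example \ref{ex2} gives smooth ones for $p\geq5$, $n\geq p-2$. Example \ref{ex3} gives normal ones for every $p$ and every $n\geq3$.
\end{proof}

The same products show that the bounds in Theorem \ref{intro-main} (3) are attained whenever they are non-negative: by smooth varieties for $p\leq5$, and, for the bound $n-3$, by Gorenstein varieties for every $p\geq3$.

\end{document}
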